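\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\av}[2]{\langle #1,#2\rangle}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\MaxSpec}{MaxSpec}
\DeclareMathOperator{\ev}{ev}
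\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Equivariant map queer Lie superalgebras via averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let a finite abelian group $\Gamma$ act on a queer Lie superalgebra $\q$ and on a finitely generated commutative algebra $A$, freely on the maximal ideals of $A$.  Calixto, Moura, and Savage proved that the irreducible finite-dimensional representations of $(\q\otimes A)^\Gamma$ correspond to the finitely supported equivariant functions from $\MaxSpec(A)$ to the set of classes of irreducible finite-dimensional representations of $\q$.  We give a short proof of their theorem, based on one commutator identity for averages over $\Gamma$ and a trace computation.  It uses no weights, Clifford algebras, description of ideals, or reduction to the untwisted case.  The same proof applies to any finite group $\Gamma$, and to any finite-dimensional Lie superalgebra $\g$ with $[\g_{\bar 0},\g]=\g$ in place of $\q$.
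\end{abstract}

\maketitle
\thispagestyle{empty}

\setcounter{tocdepth}{1}
\tableofcontents

%
\section{Introduction}
%

When a finite group $\Gamma$ acts on a Lie superalgebra $\g$ and on a commutative algebra $A$, the fixed points $(\g\otimes A)^\Gamma$ form an \emph{equivariant map superalgebra}.  Twisted loop and multiloop superalgebras are the basic examples.  The simplest way to produce a representation of $(\g\otimes A)^\Gamma$ is to evaluate at finitely many points of $\MaxSpec(A)$ and apply a representation of $\g$ at each of them.  One then asks whether this accounts for all irreducible finite-dimensional representations.

For Lie algebras, the question was answered by Neher, Savage, and Senesi \cite{NSS12}.  In the super setting, with $A$ finitely generated and $\Gamma$ abelian and acting freely on $\MaxSpec(A)$, the irreducible finite-dimensional modules were classified by Savage \cite{Sav14} for basic classical $\g$, by Calixto, Moura, and Savage \cite{CMS16} for the queer Lie superalgebra $\q$, by Bagci \cite{Bag15} in Cartan type, and by Calixto and Macedo \cite{CM19} in periplectic type.  The result in the queer case, \cite[Th.~7.3]{CMS16}, is a bijection between the isomorphism classes of these modules and the finitely supported equivariant functions on $\MaxSpec(A)$ whose values are classes of irreducible finite-dimensional $\q$-modules.

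The proof in \cite{CMS16} has four stages.  Modules for $\h\otimes A$, where $\h$ is the nonabelian Cartan subalgebra of $\q$, are first classified using Clifford algebras.  Highest weight theory then shows that an irreducible finite-dimensional $\q\otimes A$-module is killed by $\q\otimes I$ for an ideal $I$ of finite codimension.  Next, Kac's version of Lie's theorem \cite[Prop.~5.2.4]{Kac77} is used to replace $I$ by its radical.  Finally, the twisted case is deduced from the untwisted one by the extension theorem \cite[Prop.~8.5]{Sav14}.  In \cite[\S2.4]{CM19}, an ideal of finite codimension is obtained without weights, from the description of ideals in \cite[Prop.~8.1]{Sav14}, but the twisted case again passes through the extension theorem.

The purpose of this paper is to prove the classification (Theorem~\ref{thm:classification}) without any of these tools.  We work in $(\q\otimes A)^\Gamma$ throughout, using the averages $\av{x}{a}=\sum_{\gamma}\gamma x\otimes\gamma a$.  Freeness of the action provides finitely many elements $u_i,v_i\in A$ such that
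\[
  \av{[x,y]}{ab}=\sum_i\big[\av{x}{au_i},\av{y}{bv_i}\big]
  \qquad\text{for all } x,y\in\q,\ a,b\in A.
\]
This identity does two jobs (Proposition~\ref{prop:annihilator}).  It shows that finitely many linear conditions on $a$ place $a$ in the annihilator of a given module, so the annihilator has finite codimension.  It also shows that a square-zero ideal modulo the annihilator gives rise to commuting sums of commutators, and taking traces then forces that ideal to vanish.  So the annihilator is radical, and the module factors through an evaluation map.  Beyond elementary linear and commutative algebra, we quote only the standard description of irreducible modules over a direct sum (Proposition~\ref{prop:product}), which is already needed to state the theorem.  The proof does not need $\Gamma$ to be abelian, and the only property of $\q$ it uses is $[\q_{\bar 0},\q]=\q$.

Several ingredients have earlier sources.  The formalism of evaluation representations, and the plan of finding a radical annihilating ideal of finite codimension, come from \cite{NSS12,Sav14,CMS16}.  The elements $u_i,v_i$ are those of the Galois theory of commutative rings \cite[Th.~1.3]{CHR65}.  Galois descent was applied to modules over twisted forms of simple Lie algebras by Lau and Pianzola \cite{LP13}, and our identity can be read as an explicit form of the fact, used there, that such forms are perfect.  Lemma~\ref{lem:abelian} adapts a classical trace argument for Lie algebras (see \cite[Ch.~I, \S5.3]{Bou89}).

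Section~\ref{sec:prelim} contains what we need about Lie superalgebras.  The commutator identity is proved in Section~\ref{sec:map}, and evaluation representations are constructed in Section~\ref{sec:evaluation}.  The classification follows in Section~\ref{sec:classification}.

\subsection*{Notation}

The ground field is $\C$.  Modules, submodules, subalgebras, and ideals of Lie superalgebras are $\Z_2$-graded, and automorphisms of Lie superalgebras are even.  As in \cite{CMS16}, isomorphisms of modules are not required to be even, so a module is isomorphic to its parity shift.  For a Lie superalgebra $\fl$, we write $\mathcal{R}(\fl)$ for the set of isomorphism classes of irreducible finite-dimensional $\fl$-modules.

%
\section{Preliminaries}\label{sec:prelim}
%

\subsection{Irreducible products}

\begin{prop}[{\cite[p.~27 and Prop.~8.4]{Che95}}]\label{prop:product}
  Let $\g^1,\g^2$ be finite-dimensional Lie superalgebras.  If $V^i\in\mathcal{R}(\g^i)$ for $i=1,2$, then $V^1\otimes V^2$ is a direct sum of one or two copies of an irreducible $\g^1\oplus\g^2$-module $V^1\widehat{\otimes}V^2$.  Every element of $\mathcal{R}(\g^1\oplus\g^2)$ has this form.
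\end{prop}

By induction, $V^1\otimes\dots\otimes V^k$ is a direct sum of copies of a single irreducible module $\widehat{\bigotimes}_i V^i$, called the \emph{irreducible product}, and all of $\mathcal{R}(\g^1\oplus\dots\oplus\g^k)$ arises in this way.  (The empty product is the trivial module.)  As a $\g^j$-module, $V^1\otimes\dots\otimes V^k$ is a direct sum of copies of $V^j$.  So $V^j$ can be recovered as the only composition factor of the restriction of $\widehat{\bigotimes}_i V^i$ to $\g^j$.  Thus we have a bijection
\begin{equation}\label{eq:product}
  \mathcal{R}(\g^1)\times\dots\times\mathcal{R}(\g^k)\to\mathcal{R}(\g^1\oplus\dots\oplus\g^k),
  \qquad (V^i)_i\mapsto\widehat{\bigotimes}_i V^i.
\end{equation}

\subsection{Abelian ideals}

\begin{lemma}\label{lem:abelian}
  Let $V$ be finite-dimensional and let $\fl\subseteq\gl(V)$ be a subalgebra acting irreducibly.  If $\fa$ is an ideal of $\fl$ with $[\fa,\fa]=0$ and $\fa_{\bar 0}=[\fa_{\bar 0},\fl_{\bar 0}]$, then $\fa=0$.
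\end{lemma}

\begin{proof}
  Write $z\in\fa_{\bar 0}$ as $\sum_j[x_j,y_j]$ with $x_j\in\fa_{\bar 0}$ and $y_j\in\fl_{\bar 0}$.  Each $x_j$ commutes with $z$, so
  \[
    \tr(z^{m+1})=\sum_j\tr\big([x_j,y_jz^m]\big)=0\qquad\text{for all } m\ge 0,
  \]
  where $\tr$ is the ordinary trace.  Hence $z$ is nilpotent.  If $z\in\fa_{\bar 1}$, then $z^2=\frac12[z,z]=0$.

  A homogeneous basis of $\fa$ therefore consists of nilpotent operators that pairwise commute or anticommute.  Each of them preserves the kernels of the others, so, by induction on their number, their common kernel $W=\{v\in V\mid \fa v=0\}$ is nonzero.  Since $\fa$ is an ideal, $W$ is a submodule.  Thus $W=V$, that is, $\fa=0$.
\end{proof}

\subsection{The queer Lie superalgebra}

For $n\ge 2$, the \emph{queer Lie superalgebra} $\q=\q(n)$ is the quotient
\[
  \left\{\begin{pmatrix} B & C\\ C & B\end{pmatrix}\in\gl(n+1|n+1)\ \middle|\ \tr C=0\right\}\Big/\ \C I_{2n+2}.
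\]
Here $\q_{\bar 0}\cong\mathfrak{sl}(n+1)$, and both $\q_{\bar 0}$ and $\q_{\bar 1}$ are copies of its adjoint module.  So $\g=\q$ satisfies
\begin{equation}\label{eq:perfect}
  [\g_{\bar 0},\g]=\g.
\end{equation}
For the rest of the paper, $\g$ is any finite-dimensional Lie superalgebra satisfying \eqref{eq:perfect}.  In particular, $[\g,\g]=\g$ and $[\g_{\bar 0},\g_{\bar 0}]=\g_{\bar 0}$.

%
\section{Equivariant map superalgebras}\label{sec:map}
%

We fix a finitely generated commutative associative unital algebra $A$, and a finite group $\Gamma$ acting on $A$ and on $\g$ by automorphisms.  We assume that $\Gamma$ acts freely on $X=\MaxSpec(A)$.  The bracket on $\g\otimes A$ is $[x\otimes a,y\otimes b]=[x,y]\otimes ab$, and $\Gamma$ acts diagonally.

\begin{defn}[$L$, $L(J)$, $\av{x}{a}$]
  Let $L=(\g\otimes A)^\Gamma$, and let $L(J)=(\g\otimes J)^\Gamma$ for a $\Gamma$-invariant ideal $J\subseteq A$.  The \emph{average} of $x\in\g$ and $a\in A$ is
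  \[
    \av{x}{a}=\sum_{\gamma\in\Gamma}\gamma x\otimes\gamma a\in L.
  \]
\end{defn}

Clearly $L(J)$ is an ideal of $L$ and $[L(J),L(J)]\subseteq L(J^2)$.  Any $z\in L(J)$ equals $|\Gamma|^{-1}\sum_\gamma\gamma z$, so
\begin{equation}\label{eq:span}
  L(J)_{\varepsilon}=\operatorname{span}\{\av{x}{a}\mid x\in\g_{\varepsilon},\ a\in J\},\qquad \varepsilon\in\Z_2.
\end{equation}

The next lemma is part of \cite[Th.~1.3]{CHR65}.  We include its proof.

\begin{lemma}\label{lem:galois}
  There exist $u_1,\dotsc,u_r,v_1,\dotsc,v_r\in A$ such that $\sum_i u_i\,\gamma(v_i)$ equals $1$ for $\gamma=1$ and $0$ for all other $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
  Let $\gamma\ne1$.  A maximal ideal containing $b-\gamma b$ for all $b\in A$ would be fixed by $\gamma$, so there is none.  Hence $\sum_j a_j(b_j-\gamma b_j)=1$ for some $a_j,b_j\in A$.  Put
  \[
    e_\gamma=1\otimes1-\sum_j(a_jb_j\otimes1-a_j\otimes b_j)\in A\otimes A.
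  \]
  The algebra homomorphisms $\mu_\sigma\colon A\otimes A\to A$, $u\otimes v\mapsto u\,\sigma(v)$, for $\sigma\in\Gamma$, satisfy $\mu_1(e_\gamma)=1$ and $\mu_\gamma(e_\gamma)=0$.  So we may take $\sum_i u_i\otimes v_i=\prod_{\gamma\ne1}e_\gamma$.
\end{proof}

We fix such elements $u_i,v_i$.

\begin{lemma}\label{lem:identity}
  For all $x,y\in\g$ and $a,b\in A$, we have
  \begin{equation}\label{eq:identity}
    \av{[x,y]}{ab}=\sum_{i=1}^r\big[\av{x}{au_i},\av{y}{bv_i}\big].
  \end{equation}
\end{lemma}

\begin{proof}
  The right-hand side is
  \[
    \sum_{\gamma,\sigma\in\Gamma}[\gamma x,\sigma y]\otimes\gamma(a)\,\sigma(b)\,\gamma\Big(\sum_i u_i\,(\gamma^{-1}\sigma)(v_i)\Big).
  \]
  By Lemma~\ref{lem:galois}, this equals $\sum_\gamma[\gamma x,\gamma y]\otimes\gamma(a)\gamma(b)$, which is the left-hand side.
\end{proof}

\begin{ex}[Twisted loop superalgebras]
  Let $A=\C[t^{\pm1}]$, and let a generator of $\Gamma=\Z/r\Z$ multiply $t$ by a primitive $r$-th root of unity.  Then one can take $u_i=t^i/r$ and $v_i=t^{-i}$.
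\end{ex}

%
\section{Evaluation representations}\label{sec:evaluation}
%

For $\sm\in X$, we have $A/\sm=\C$ by the Nullstellensatz.  Let $\ev_\sm\colon L\to\g$ be the homomorphism given by reduction modulo $\sm$.  Since the elements of $L$ are $\Gamma$-invariant,
\begin{equation}\label{eq:equivariant}
  \ev_{\gamma\sm}=\gamma\circ\ev_\sm\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Let $X_*$ be the set of finite subsets of $X$ that meet each $\Gamma$-orbit at most once.  For $\sM\in X_*$, put
\[
  \ev_\sM=(\ev_\sm)_{\sm\in\sM}\colon L\to\g^\sM:=\bigoplus_{\sm\in\sM}\g,
  \qquad I_\sM=\bigcap_{\sm\in\Gamma\sM}\sm,
\]
with $I_\varnothing=A$.

\begin{lemma}\label{lem:evaluation}
  For $\sM\in X_*$, the map $\ev_\sM$ is surjective with kernel $L(I_\sM)$.
\end{lemma}

\begin{proof}
  Given $\sm\in\sM$, the Chinese Remainder Theorem provides $a\in A$ with value $1$ at $\sm$ and value $0$ at the other points of $\Gamma\sM$.  As the action is free, $\av{x}{a}$ has value $x$ at $\sm$ and value $0$ at the other points of $\sM$.  This proves surjectivity.  By \eqref{eq:equivariant}, an element of $L$ vanishes on $\sM$ if and only if it vanishes on $\Gamma\sM$, that is, if and only if it lies in $\g\otimes I_\sM$.
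\end{proof}

The group $\Gamma$ acts on $\mathcal{R}(\g)$ by $\gamma[\rho]=[\rho\circ\gamma^{-1}]$.

\begin{defn}[$\mathcal{E}(\g,A)^\Gamma$, $\widehat{\ev}^\Gamma_\Psi$]\label{def:evaluation}
  The \emph{support} $\Supp(\Psi)$ of a function $\Psi\colon X\to\mathcal{R}(\g)$ consists of the points at which its value is not the trivial module.  Let $\mathcal{E}(\g,A)^\Gamma$ be the set of $\Gamma$-equivariant functions with finite support.  For such a $\Psi$, choose $\sM\in X_*$ with $\Supp(\Psi)\subseteq\Gamma\sM$, and let $\widehat{\ev}^\Gamma_\Psi$ be the class of the pullback of $\widehat{\bigotimes}_{\sm\in\sM}\Psi(\sm)$ along $\ev_\sM$.
\end{defn}

\begin{lemma}\label{lem:well-defined}
  The class $\widehat{\ev}^\Gamma_\Psi$ lies in $\mathcal{R}(L)$ and does not depend on $\sM$.
\end{lemma}

\begin{proof}
  It is irreducible because $\ev_\sM$ is surjective.  It is therefore the only composition factor of the $L$-module $\bigotimes_{\sm\in\sM}(\Psi(\sm)\circ\ev_\sm)$.  Up to isomorphism, this tensor product is unaffected by reordering the factors or by inserting or deleting trivial ones.  It is also unaffected by replacing $\sm$ with $\gamma\sm$, since \eqref{eq:equivariant} gives
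  \[
    \Psi(\gamma\sm)\circ\ev_{\gamma\sm}\cong\Psi(\sm)\circ\gamma^{-1}\circ\gamma\circ\ev_\sm=\Psi(\sm)\circ\ev_\sm.
  \]
  Any two choices of $\sM$ are related by these operations.
\end{proof}

Taking $\g=\q$ and $\Gamma\sM=\Supp(\Psi)$, we see that $\widehat{\ev}^\Gamma_\Psi$ agrees with the class defined in \cite[\S6]{CMS16}.

%
\section{Classification of finite-dimensional representations}\label{sec:classification}
%

\begin{prop}\label{prop:annihilator}
  Let $\rho\colon L\to\gl(V)$ be an irreducible finite-dimensional representation.  Then $\rho(L(I))=0$ for some $\Gamma$-invariant radical ideal $I\subseteq A$ of finite codimension.
\end{prop}

\begin{proof}
  Consider the ideal
  \[
    I=\{a\in A\mid\rho(\av{x}{ab})=0\text{ for all }x\in\g,\ b\in A\}.
  \]
  It is $\Gamma$-invariant because $\av{x}{\gamma(a)b}=\av{\gamma^{-1}x}{a\,\gamma^{-1}(b)}$.  By \eqref{eq:span}, it is the largest $\Gamma$-invariant ideal such that $\rho(L(I))=0$.

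  We first show that $I$ has finite codimension.  The linear map
  \[
    A\to\Hom_\C(\g,\End(V))^{\oplus r},\qquad a\mapsto\big(x\mapsto\rho(\av{x}{au_i})\big)_{i=1}^r,
  \]
  has finite-dimensional target.  If $a$ is in its kernel, then \eqref{eq:identity} gives $\rho(\av{[x,y]}{ab})=0$ for all $x,y\in\g$ and $b\in A$.  Since $[\g,\g]=\g$, this means that $a\in I$.

  Now suppose that $I$ is not radical.  The nilradical of the finite-dimensional algebra $A/I$ is then nonzero, nilpotent, and $\Gamma$-invariant.  The preimage of its last nonzero power is a $\Gamma$-invariant ideal $J\supsetneq I$ with $J^2\subseteq I$.  So $\fa=\rho(L(J))$ is an ideal of $\fl=\rho(L)$ with $[\fa,\fa]=0$.  By \eqref{eq:span} and the equality $[\g_{\bar 0},\g_{\bar 0}]=\g_{\bar 0}$, the space $\fa_{\bar 0}$ is spanned by the operators $\rho(\av{[x,y]}{a})$ with $x,y\in\g_{\bar 0}$ and $a\in J$.  These lie in $[\fa_{\bar 0},\fl_{\bar 0}]$, by \eqref{eq:identity} with $b=1$.  Lemma~\ref{lem:abelian} now gives $\fa=0$.  Hence $J\subseteq I$, a contradiction.
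\end{proof}

The case $\g=\q$ of the following theorem, with $\Gamma$ abelian, is \cite[Th.~7.3]{CMS16}.  The case where $\g=\q$ and $\Gamma$ is trivial is \cite[Th.~7.1]{CMS16}.

\begin{thm}\label{thm:classification}
  Let $\g$ be a queer Lie superalgebra $\q(n)$, $n\ge2$, or any other finite-dimensional Lie superalgebra with $[\g_{\bar 0},\g]=\g$.  Let $A$ be a finitely generated commutative associative unital algebra, and let a finite group $\Gamma$ act on $\g$ and $A$ by automorphisms, freely on $\MaxSpec(A)$.  Then
  \[
    \mathcal{E}(\g,A)^\Gamma\to\mathcal{R}\big((\g\otimes A)^\Gamma\big),\qquad\Psi\mapsto\widehat{\ev}^\Gamma_\Psi,
  \]
  is a bijection.
\end{thm}

\begin{proof}
  Fix $\sM\in X_*$.  Since the action is free, restriction to $\sM$ identifies the equivariant functions supported in $\Gamma\sM$ with arbitrary functions $\sM\to\mathcal{R}(\g)$.  By \eqref{eq:product}, these correspond bijectively to the elements of $\mathcal{R}(\g^\sM)$.  By Lemma~\ref{lem:evaluation}, pullback along $\ev_\sM$ identifies $\mathcal{R}(\g^\sM)$ with the set of classes in $\mathcal{R}(L)$ killed by $L(I_\sM)$.  Thus $\Psi\mapsto\widehat{\ev}^\Gamma_\Psi$ restricts to a bijection
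  \begin{equation}\label{eq:finite-level}
    \{\Psi\in\mathcal{E}(\g,A)^\Gamma\mid\Supp(\Psi)\subseteq\Gamma\sM\}\to\{[\rho]\in\mathcal{R}(L)\mid\rho(L(I_\sM))=0\}.
  \end{equation}

  Any two elements of $\mathcal{E}(\g,A)^\Gamma$ lie in the domain of \eqref{eq:finite-level} for a common $\sM$, which proves injectivity.  For surjectivity, let $[\rho]\in\mathcal{R}(L)$ and take $I$ as in Proposition~\ref{prop:annihilator}.  Being radical and of finite codimension, $I$ is the intersection of the finitely many maximal ideals containing it.  These are permuted by $\Gamma$, so $I=I_\sM$ for some $\sM\in X_*$.  Hence $[\rho]$ is in the image of \eqref{eq:finite-level}.
\end{proof}

\begin{rmk}
  Condition \eqref{eq:perfect} holds whenever $\g$ is simple and $\g_{\bar 0}$ is semisimple, since $[\g,\g]=\g$ implies $[\g_{\bar 0},\g_{\bar 1}]=\g_{\bar 1}$.  So Theorem~\ref{thm:classification} also covers the basic classical Lie superalgebras with semisimple even part and the periplectic ones, which were treated separately in \cite{Sav14} and \cite{CM19}.  Simplicity alone is not enough: for $\g=\mathfrak{sl}(m|n)$ with $1\le m<n$, the superalgebra $\g\otimes A$ can have irreducible finite-dimensional modules that do not factor through any $\ev_\sM$ (see \cite{CM21}).
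\end{rmk}

\end{document}
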